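\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{RH}{Riemann-Hilbert Problem}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\II}{\mathbb I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Large-Space and Long-Time Asymptotics of Kink--Antikink Gases in the Sine-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

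\begin{document}
\maketitle

\noindent{\bf Abstract.} We study sine-Gordon soliton gases whose real reflection coefficient $r$ may change sign on the spectral interval $[\eta_1,\eta_2]$, so that the gas contains both kinks and antikinks. For positive $r$ with root and jump singularities, Zhang, Weng and Yan showed that the gas approaches a modulated elliptic wave. We allow finitely many such singularities with arbitrary signs, and prove that each sign change in the active part of the spectrum adds an oscillation of order one. With $m$ such sign changes the leading term is an explicit $(m+1)$-phase wave, and the error is $\cO((|x|+t)^{-1})$ away from finitely many rays. For every real $r\in L^1$ that is nonzero almost everywhere, we determine the field $u$ up to $o(|x|+t)$, uniformly in the half-plane $t\ge0$. We also show that the slope $u_x$ grows at most linearly, and that every prescribed sublinear bound fails for generic $r\in L^1$. The proofs combine the Deift--Zhou method with Darboux transformations at points inside the continuous spectrum.

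\medskip\noindent{\bf Keywords.} Sine-Gordon equation, kink--antikink gases, Riemann-Hilbert problem, Darboux transformation, asymptotic behaviors

\medskip\noindent{\bf MSC code.} 35Q51, 35Q15, 37K15, 37K35, 37K40

\tableofcontents

\section{Introduction and main results}

\subsection{Background}

This paper concerns infinite ensembles of kinks and antikinks of the sine-Gordon (sG) equation
\begin{equation}\label{sG}
u_{xt}=\sin u,\qquad x\in\mathbb R,\quad t\ge0 .
\end{equation}
The equation is the compatibility condition of the Lax pair \cite{AKNS}
\begin{equation}\label{lax}
\Psi_x=\Big(\lambda\sigma_3-\frac{\ii}{2}u_x\sigma_2\Big)\Psi,\qquad
\Psi_t=\frac1{4\lambda}(\sigma_1\sin u+\sigma_3\cos u)\Psi ,
\end{equation}
where the $\sigma_j$ are the Pauli matrices. Put $\theta(\lambda)=\lambda x+t/(4\lambda)$. For $\lambda>0$ we call the solution $4\arctan(c\,\ee^{-2\theta(\lambda)})$ a kink if $c>0$ and an antikink if $c<0$.

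Soliton gases go back to Zakharov \cite{Z}; see \cite{review} for a survey. Girotti, Grava, Jenkins and McLaughlin \cite{GGJM} obtained rigorous asymptotics for a KdV gas by the steepest descent method \cite{DZ,DVZ}, and the modified KdV gas was treated in \cite{GGJMM}. Later work covers several bands \cite{WZZ,YGW1}, two reflection coefficients \cite{YGW2} and transition regions \cite{CFWYZ}. The closest work to ours is that of Zhang, Weng and Yan \cite{ZWY}. They considered sG gases whose reflection coefficient is positive apart from root or jump singularities, and found an elliptic leading term. To our knowledge, the existing asymptotic results do not allow a real coefficient to change sign inside a band.

There are two reasons to expect sign changes to matter. Solitons of alternating polarity can add their amplitudes in a collision, as Slunyaev and Pelinovsky showed for the modified KdV equation \cite{SP}. Also, Stahl showed that sign changes of a weight can destroy the convergence of Pad\'e approximants \cite{Stahl}.

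Fix $I=[\eta_1,\eta_2]\subset(0,\infty)$ and a finite real measure $\mu$ on $I$. With $e_\lambda(s)=\ee^{-\lambda s}\in L^2(0,\infty)$, define
\begin{equation}\label{gas}
\cK=\int_I \ee^{-2\theta(\lambda)}\,e_\lambda\otimes e_\lambda\,\dd\mu(\lambda),\qquad u=4\tr\arctan\cK .
\end{equation}
The operator $\cK$ is self-adjoint and of trace class. Formulas of this type are due to P\"oppe \cite{Poppe}. A finite sum of point masses gives a solution with one kink for each positive mass and one antikink for each negative mass. The \emph{gas with reflection coefficient} $r\in L^1(I)$ is the case $\dd\mu=r\,\dd\lambda/(2\pi)$. By Section \ref{s:RH} it solves \eqref{sG}, is a limit of multi-soliton solutions, and is the gas of \cite{ZWY} when $r$ belongs to the classes studied there.

We consider two classes of coefficients.
\begin{itemize}
\item We call $r$ \emph{admissible} if
\begin{equation}\label{adm}
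r(\lambda)=\gamma(\lambda)\prod_{a\in\cA}|\lambda-a|^{\beta_a}\chi_a(\lambda),\qquad
\chi_a(\lambda)=\begin{cases}1,&\lambda<a,\\ c_a,&\lambda>a.\end{cases}
\end{equation}
Here $\cA\subset I$ is a finite set containing $\eta_1$ and $\eta_2$, $\beta_a>-1$, $c_a\in\mathbb R\setminus\{0\}$, and $\gamma$ is real analytic without zeros on $I$. The sign changes of $r$ are the interior points with $c_a<0$. Every nonzero real polynomial is admissible. The coefficients of \cite{ZWY} have all $c_a>0$.
\item The second class is the space $L^1(I)$ of all real integrable functions. Here the sign of $r$ is merely measurable.
\end{itemize}

\subsection{The main results}

Write $\eta=\eta_2$, $\rho=|x|+t$ and $\xi=4x/t\in[-\infty,\infty]$. Let $K(\cdot)$ and $E(\cdot)$ be the complete elliptic integrals as functions of the modulus. The Whitham velocity used in \cite{ZWY} is
\[
\Xi(a)=-\frac1{\eta^{2}}\,\frac{E(k_0)}{k_0\,[E(k_0)-(1-k_0^2)K(k_0)]},\qquad k_0=\frac a\eta .
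\]
It increases strictly on $I$ to $\Xi(\eta)=-\eta^{-2}$. Set $\alpha=\eta_1$ if $\xi\le\Xi(\eta_1)$, $\alpha=\eta$ if $\xi\ge-\eta^{-2}$, and $\alpha=\Xi^{-1}(\xi)$ otherwise. We call $(\alpha,\eta)$ the \emph{active band}. If $\alpha<\eta$, put $K=K(\alpha/\eta)$, $E=E(\alpha/\eta)$ and
\[
X=x+\frac t{4\alpha\eta},\qquad \lambda_*^2=\eta^2\Big(1-\frac EK\Big),\qquad
q(\lambda)=x\lambda^2-X\lambda_*^2+\frac{t\alpha\eta}{4\lambda^2}.
\]
Let $R(\lambda)=\sqrt{(\lambda^2-\alpha^2)(\lambda^2-\eta^2)}$, with cuts $\pm[\alpha,\eta]$ and $R\sim\lambda^2$ at infinity. Define a measure $\nu=\nu_{x,t}$ on the active band by its density:
\begin{equation}\label{nu}
\nu'(\lambda)=\frac{|q(\lambda)|}{\pi|R(\lambda)|},\qquad N(\lambda)=\nu([\lambda,\eta]).
\end{equation}
If $\alpha=\eta$, put $\nu=0$. The measure $\nu_{x,t}$ is homogeneous of degree one in $(x,t)$ and does not depend on $r$.

Now let $r$ be admissible and $\alpha<\eta$. Since $r\mapsto-r$ sends $u$ to $-u$, we assume $r>0$ just to the left of $\eta$. Let $a_1>\dots>a_m$ be the sign changes in $(\alpha,\eta)$. Then
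\begin{equation}\label{rhat}
\hat r(\lambda)=r(\lambda)\prod_{j=1}^m\frac{\lambda-a_j}{\lambda+a_j}
\end{equation}
is positive on $(\alpha,\eta)\setminus\cA$. The leading term is built in three steps.

\emph{The elliptic wave.} With $k=2\sqrt{\alpha\eta}/(\alpha+\eta)$ and $K_k=K(k)$, let
\begin{equation}\label{ell}
\phi=\frac{\eta}{2\pi K}\int_\alpha^\eta\frac{\log\hat r(s)}{|R(s)|}\dd s,\qquad \Delta=N(\alpha)+\phi,\qquad
u^{\rm ell}=\pi+2\,\mathrm{am}\big((2\Delta-1)K_k,k\big).
\end{equation}

\emph{The additional phases.} Let $L=\log\hat r$ on $(\alpha,\eta)$ and $L=-2\pi\phi$ on $(0,\alpha)$, and set
\begin{equation}\label{logf}
\ell(\lambda)=\frac{\lambda R(\lambda)}\pi\int_0^\eta\frac{L(s)\,\dd s}{|R(s)|(\lambda^2-s^2)} .
\end{equation}
With $b_j=\beta_{a_j}+1$ and $\kappa_j=(2\pi)^{-1}\log|c_{a_j}|$, define
\begin{equation}\label{Phi}
\begin{aligned}
\Phi_j={}&-\pi N(a_j)-\kappa_j\log\big(2\pi\nu'(a_j)\big)+\frac{\pi b_j}4+\arg\Gamma\Big(\frac{b_j}2+\ii\kappa_j\Big)\\
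&+\lim_{\lambda\downarrow a_j}\big[\im\ell_+(\lambda)-\kappa_j\log(\lambda-a_j)\big].
\end{aligned}
\end{equation}

\emph{The superposition.} Let $\tau=\ii K(\sqrt{1-\alpha^2/\eta^2})/(2K)$, $\vartheta(v)=\sum_{n\in\mathbb Z}\ee^{2\pi\ii nv+\pi\ii n^2\tau}$, and
\[
\Theta(v)=\frac{\vartheta(v+\Delta)\vartheta(0)}{\vartheta(v)\vartheta(\Delta)},\qquad
w=-\frac\eta{4K}\int_\eta^\lambda\frac{\dd s}{R(s)},\qquad
\delta=\Big(\frac{(\lambda+\alpha)(\lambda-\eta)}{(\lambda+\eta)(\lambda-\alpha)}\Big)^{1/4},
\]
where $\delta(\infty)=1$. On $\mathbb C\setminus[-\eta,\eta]$ define, as in \cite{ZWY},
\begin{equation}\label{P}
P=\frac12\begin{pmatrix}(\delta+\delta^{-1})\Theta(w+\frac14)&(\delta-\delta^{-1})\Theta(-w+\frac14)\\[2pt]
(\delta-\delta^{-1})\Theta(w-\frac14)&(\delta+\delta^{-1})\Theta(-w-\frac14)\end{pmatrix}.
\end{equation}
Write $z^{[l]}=z$ for even $l$ and $z^{[l]}=\bar z$ for odd $l$. Put
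\begin{equation}\label{zW}
z_j=\re\big(\ee^{\ii\Phi_j}P_{11+}(a_j)\big)+\ii\re\big(\ee^{\ii\Phi_j}P_{21+}(a_j)\big),\qquad
W=\det\big(a_j^{m-l}z_j^{[l-1]}\big)_{j,l=1}^m .
\end{equation}
Let $W_1$ be the determinant obtained by replacing the first column by $(a_j^m\bar z_j)_j$. For $m=0$ put $W=1$ and $W_1=0$. We shall see that $W$ never vanishes. The asymptotic formulas are
\begin{align}
u&=(-1)^mu^{\rm ell}+4\arg W+\cO(\rho^{-1})\pmod{4\pi},\label{A1}\\
u_x&=-2(\eta-\alpha)\,\mathrm{nd}(2K_k\Delta,k)+4\im(W_1/W)+\cO(\rho^{-1}),\label{A2}\\
u&=2\pi\int\sgn r\,\dd\nu_{x,t}+\cO(\log\rho).\label{A3}
\end{align}

\begin{theorem}[Large-$x$ asymptotics]\label{T1}
Let $r$ be admissible and fix $t\ge0$.
\begin{itemize}
\item As $x\to+\infty$, both $u$ and $u_x$ are $\cO(\ee^{-2\eta_1x})$.
\item As $x\to-\infty$, formulas \eqref{A1}--\eqref{A3} hold with $\alpha=\eta_1$, and
\begin{equation}\label{sup}
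\limsup_{x\to-\infty}|u_x(x,t)|\le2(\eta_1+\eta_2)+4\sum_{j=1}^ma_j .
\end{equation}
Equality holds if the numbers $\nu_{-1,0}([a,\eta_2])$, $a=\eta_1,a_1,\dots,a_m$, are linearly independent over $\mathbb Q$.
\end{itemize}
\end{theorem}

\begin{theorem}[Long-time asymptotics]\label{T2}
Let $r$ be admissible. The following statements hold as $\rho\to\infty$, uniformly for $\xi$ in compact subsets of $[-\infty,\infty]\setminus\Xi(\cA)$.
\begin{itemize}
\item For $\xi>-\eta_2^{-2}$, both $u$ and $u_x$ are $\cO(\ee^{-c\rho})$ with some $c>0$.
\item For $\xi<-\eta_2^{-2}$, formulas \eqref{A1}--\eqref{A3} hold.
\end{itemize}
\end{theorem}

\begin{theorem}[Topological charge for integrable coefficients]\label{T3}
Let $r\in L^1(I)$ be real and nonzero almost everywhere. Then, uniformly in the whole half-plane $t\ge0$,
\[
u(x,t)=2\pi\int\sgn r\,\dd\nu_{x,t}+o(\rho),\qquad\rho\to\infty .
\]
\end{theorem}

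\begin{theorem}[Sharp growth of the slope]\label{T4}\leavevmode
\begin{itemize}
\item For every real $r\in L^1(I)$ there is a constant $C$ such that $|u_x|\le C(1+\rho)$.
\item Fix $t\ge0$ and a positive function $\Upsilon$ with $\Upsilon(s)=o(s)$ as $s\to\infty$. For all $r$ in a dense $G_\delta$ subset of $L^1(I)$,
\[
\limsup_{x\to-\infty}\frac{|u_x(x,t)|}{\Upsilon(|x|)}=\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The two theorems of \cite{ZWY} belong to the case without sign changes, where \eqref{A2} is their formula for $u_x$. They require nonnegative exponents at the singular points outside the closed active band, and we need only $\beta_a>-1$. For $m=1$, formula \eqref{A2} adds $-4a_1\sin(2\arg z_1)$ to the elliptic slope. Thus a positive jump of $r$ only shifts the phase, whereas a negative jump or a simple zero changes the leading term. As $\xi$ decreases, one new phase appears at each ray $\xi=\Xi(a_j)$.
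\end{remark}

\begin{remark}
At a sign change the usual confluent hypergeometric parametrix does not match the outer one. This is the analogue of the degenerate Fisher--Hartwig case for Toeplitz determinants, which Deift, Its and Krasovsky \cite{DIK} reduced to a nondegenerate case by an exact identity. We follow the same principle. Our identity is a Darboux transformation \cite{MS} at the points $a_j$, and its parameters are read off at the centers of the local parametrices.
\end{remark}

\noindent{\bf Notations.} Real intervals are oriented from left to right, and the subscripts $\pm$ denote boundary values from the left and right sides of a contour. The columns of a matrix $Y$ are $Y^{(1)},Y^{(2)}$. We write
\[
\cL[c]=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad \cU[c]=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
C_0=\frac1{\sqrt2}\begin{pmatrix}1&\ii\\\ii&1\end{pmatrix}.
\]
A function $F$ is \emph{real-symmetric} if $\overline{F(\bar\lambda)}=F(\lambda)$. We identify $\psi\in\mathbb R^2$ with $\psi_1+\ii\psi_2\in\mathbb C$. The symbol $\|\cdot\|_1$ is the trace norm of an operator or the $L^1$ norm of a function.

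\medskip\noindent{\it Organization of this paper.} Section 2 collects the model problems and Section 3 the $g$-function. Section 4 sets up the Riemann-Hilbert problem and removes the sign changes. Section 5 contains the steepest descent analysis. Theorems \ref{T1} and \ref{T2} are proved in Section 6, and Theorems \ref{T3} and \ref{T4} in Section 7. Section 8 lists what remains open.

\section{Solvable Riemann-Hilbert models}

\subsection{Airy and modified Bessel parametrices}

Orient the rays $\Gamma_0=(-\infty,0)$ and $\Gamma_\pm=\ee^{\pm2\pi\ii/3}(0,\infty)$ towards the origin. We use two standard matrices of determinant one. Each is analytic off the rays on which a jump is listed.

The Airy parametrix $M^{\rm Ai}$ \cite[Section 7]{DKMVZ} has jumps $\ii\sigma_2$ on $\Gamma_0$, $\cL[1]$ on $\Gamma_\pm$ and $\cU[1]$ on $(0,\infty)$. It is bounded at $0$, and
\begin{equation}\label{Ai}
M^{\rm Ai}(\zeta)=\zeta^{-\sigma_3/4}C_0\big(\II+\cO(\zeta^{-3/2})\big)\ee^{-\frac23\zeta^{3/2}\sigma_3},\qquad\zeta\to\infty .
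\end{equation}

For $\beta>-1$, the modified Bessel parametrix $M^{\rm mB}$ \cite[Section 6]{KMVV} has jumps $\ii\sigma_2$ on $\Gamma_0$ and $\cL[\ee^{\pm\beta\pi\ii}]$ on $\Gamma_\pm$. After multiplication by a constant matrix on the left,
\begin{equation}\label{Be}
M^{\rm mB}(\zeta)=\zeta^{-\sigma_3/4}C_0\big(\II+\cO(\zeta^{-1/2})\big)\ee^{2\zeta^{1/2}\sigma_3},\qquad\zeta\to\infty .
\end{equation}
Its restriction to $|\arg\zeta|<2\pi/3$, continued to $|\arg\zeta|<\pi$, has first column $\cO(|\zeta|^{\beta/2})$ and second column $\cO(|\zeta|^{-|\beta|/2}|\log|\zeta||)$ at $0$.

\subsection{Confluent hypergeometric parametrix}

The next model is a form of the one in \cite{IK,DIK}. We need its exact value at the origin, so we verify it directly.

Let $b>-1$, $\kappa\in\mathbb R$, $\varsigma=b/2+\ii\kappa$ and $z=-2\ii\zeta$. Put $v(\zeta)=|2\zeta|^b\ee^{\pi\kappa\sgn\zeta}$ for real $\zeta$, and continue $v$ analytically from each half-axis to the adjacent quadrants. With Tricomi's function $U$, set
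\[
y(\zeta)=\ee^{\ii\zeta}\begin{pmatrix}U(-\varsigma,1-b,z)\\[2pt]\frac{\Gamma(1+\bar\varsigma)}{\Gamma(\varsigma)}U(1-\varsigma,1-b,z)\end{pmatrix}\quad(\im\zeta>0),\qquad
y(\zeta)=\sigma_1\overline{y(\bar\zeta)}\quad(\im\zeta<0),
\]
\[
\varphi(\zeta)=\frac{\Gamma(1+\varsigma)}{\Gamma(1+b)}\,\ee^{\ii\zeta}\,{}_1F_1(\bar\varsigma;1+b;z),\qquad
M^{\rm CH}(\zeta)=\begin{pmatrix}y_1(\zeta)&-\ii\varphi(\zeta)\\ y_2(\zeta)&\ii\,\overline{\varphi(\bar\zeta)}\end{pmatrix}.
\]
The second column is entire, and $\overline{M^{\rm CH}(\bar\zeta)}=\sigma_1M^{\rm CH}(\zeta)$.

\begin{proposition}\label{p:CH}
We have $M^{\rm CH}_+=M^{\rm CH}_-\cL[\ii v]$ on $\mathbb R\setminus\{0\}$, and $\det M^{\rm CH}=\ii$. As $\zeta\to\infty$ in either upper quadrant,
\begin{equation}\label{CHas}
M^{\rm CH}\,\cU[\ii/v]=\diag(1,\ii)\big(\II+\cO(\zeta^{-1})\big)(z^\varsigma\ee^{\ii\zeta})^{\sigma_3},
\end{equation}
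and the factor $\cU[\ii/v]$ may be omitted if $\pi/4\le\arg\zeta\le3\pi/4$. At the origin $y=\cO(|\zeta|^{\min(b,0)}|\log|\zeta||)$. If $b>0$, then
\begin{equation}\label{CH0}
y(0)=\Gamma(b)\big(1/\Gamma(\bar\varsigma),\,1/\Gamma(\varsigma)\big)^T .
\end{equation}
\end{proposition}

\begin{proof}
For $\pm\zeta>0$ we have $\ee^{\pm\pi\ii}z=\bar z$. The connection formula \cite[(13.2.41)]{DLMF} reads
\[
\varphi(\zeta)=\ee^{\mp\pi\ii\bar\varsigma}\ee^{\ii\zeta}U(\bar\varsigma,1+b,z)-\ee^{\pm\pi\ii\varsigma}\frac{\Gamma(1+\varsigma)}{\Gamma(\bar\varsigma)}\ee^{-\ii\zeta}U(1+\varsigma,1+b,\bar z).
\]
By Kummer's relation $U(A,1-b,z)=z^bU(A+b,1+b,z)$, this equals
\[
\ee^{\mp\pi\ii\bar\varsigma}z^{-b}y_{1+}-\ee^{\pm\pi\ii\varsigma}\bar z^{-b}y_{1-}=(y_{1+}-y_{1-})/v .
\]
This is the first row of the jump relation. The second row follows by conjugation.

In an upper quadrant we therefore have $M^{\rm CH}\cU[\ii/v]=(y,\ii\tilde y/v)$, where $\tilde y$ is the continuation of $y$ from the quadrant below. If $\tilde z=2\ii\zeta$ is continued in the same way, then $|\arg\tilde z|\le\pi$ and $v=z^\varsigma\tilde z^{\bar\varsigma}$. The expansion $U(A,B,z)=z^{-A}(1+\cO(z^{-1}))$, valid for $|\arg z|\le\pi$, gives \eqref{CHas}. In the middle sector $\ee^{2\ii\zeta}$ is exponentially small, so the triangular factor can be dropped.

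The statements at the origin follow from \cite[\S13.2(iii)]{DLMF}. In particular $U(A,1-b,0)=\Gamma(b)/\Gamma(A+b)$ for $b>0$. Finally, the determinant is entire and tends to $\ii$.
\end{proof}

\section{The $g$-function construction}

Let $\xi<-\eta^{-2}$, so that $x<0$. We write the $g$-function of \cite{ZWY} in a form that also covers $t=0$:
\begin{equation}\label{p}
p(\lambda)=X\int_\eta^\lambda\frac{s^2-\lambda_*^2}{R(s)}\dd s-\frac{t\,R(\lambda)}{4\alpha\eta\lambda},\qquad g=\theta-p .
\end{equation}

\begin{proposition}\label{p:g}\leavevmode
\begin{enumerate}
\item[\rm(i)] The function $p$ is odd, real-symmetric and analytic off $[-\eta,\eta]$, and $p'=q/R$. The function $g$ is bounded, and $g=\cO(\lambda^{-1})$ at infinity.
\item[\rm(ii)] We have $q<0$ on $(\alpha,\infty)$. If $\xi<\Xi(\eta_1)$, then $q(\alpha)<0$. Otherwise $q$ has a simple zero at $\alpha$, and $\re p>0$ on $(0,\alpha)$.
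\item[\rm(iii)] We have $p_\pm=\mp\ii\pi N$ on $[\alpha,\eta]$ and $p_+-p_-=-2\pi\ii N(\alpha)$ on $(-\alpha,\alpha)$, where $N(\alpha)=-\eta X/(2K)$. Moreover $\re p<0$ on $(\eta,\infty)$ and just above and below $(\alpha,\eta)$.
\item[\rm(iv)] For $(x,t)\ne(0,0)$ and $t\ge0$, the measure $\nu$ is continuous in total variation as a function of $(x,t,\eta_1,\eta_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $R=-|R|$ on $(-\alpha,\alpha)$ and $R_+=\pm\ii|R|$ on $\pm(\alpha,\eta)$. The identity $(R/\lambda)'=(\lambda^4-\alpha^2\eta^2)/(\lambda^2R)$ gives $p'=q/R$, which is even. Since $\int_0^\alpha\dd s/|R|=K/\eta$ and $\int_0^\alpha s^2\dd s/|R|=\eta(K-E)$, the integrand in \eqref{p} has zero integral over $(-\alpha,\alpha)$. Its integrals over the upper sides of the two cuts cancel. Thus $p(-\eta)=0$ and $p$ is odd. The poles of $p$ at $0$ and $\infty$ are those of $\theta$, because $R(0)=-\alpha\eta$. This proves (i).

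The function $E(k_0)-(1-k_0^2)K(k_0)$ vanishes at $0$ and has derivative $k_0K(k_0)>0$, while $E(k_0)$ decreases. Hence $\lambda_*<\alpha$ and $\Xi$ is strictly increasing. On $(0,\infty)$ we have $q'<0$, and
\[
q(\alpha)=(\alpha^2-\lambda_*^2)\big(x-\tfrac14\Xi(\alpha)t\big).
\]
Together with $\re p(\lambda)=\int_\lambda^\alpha q/|R|\,\dd s$ for $0<\lambda<\alpha$, this gives (ii).

The boundary values in (iii) follow by integrating $q/R$, and Legendre's relation gives $N(\alpha)$. The sign of $\re p$ follows from $q<0$ and the Cauchy--Riemann equations.

For (iv), $\alpha$ is continuous in the parameters. So is the mass $-\eta X/(2K)$, which tends to zero as $\alpha\to\eta$. Along a convergent sequence of parameters the densities converge almost everywhere, and Scheff\'e's lemma applies.
\end{proof}

\section{Riemann-Hilbert problem for the kink--antikink gas}\label{s:RH}

\subsection{Solvability}

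For a finite real measure $\mu$ on $I$, consider the equations
\begin{equation}\label{Y}
Y(-\lambda)=\sigma_2Y(\lambda)\sigma_2,\qquad
Y^{(1)}(\lambda)=\binom10+\int_I\frac{Y^{(2)}(s)\,\ee^{-2\theta(s)}}{s-\lambda}\dd\mu(s).
\end{equation}
For admissible $r$, the Plemelj formula and Liouville's theorem show that they are equivalent to the following problem, and that $\det Y=1$. For positive $r$ this is the problem of \cite[Section 4]{ZWY}.

\begin{RH}\label{RHY}\leavevmode
\begin{itemize}
\item $Y$ is analytic off $I\cup(-I)$, tends to $\II$ at infinity, and satisfies $Y(-\lambda)=\sigma_2Y(\lambda)\sigma_2$.
\item $Y_+=Y_-\cL[\ii r\ee^{-2\theta}]$ on $I\setminus\cA$.
\item Near each $a\in\cA$, $Y^{(2)}$ is bounded and $Y^{(1)}=\cO(|\lambda-a|^{\epsilon-1})$ for some $\epsilon>0$.
\end{itemize}
\end{RH}

An additional isolated mass $\mu_0$ at a point $\lambda_0$ corresponds to a simple pole of $Y^{(1)}$ with residue $-\mu_0\ee^{-2\theta(\lambda_0)}Y^{(2)}(\lambda_0)$.

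\begin{proposition}\label{p:Y}
Equations \eqref{Y} have a unique solution, and it is real-symmetric. The function $u$ in \eqref{gas} is a smooth solution of \eqref{sG}, and
\begin{equation}\label{rec}
\ee^{\ii u/2}=Y_{11}(0)+\ii Y_{21}(0),\qquad u_x=4\lim_{\lambda\to\infty}\lambda Y_{21}(\lambda).
\end{equation}
If $\mu_n\to\mu$ weakly, the corresponding solutions converge locally uniformly with all derivatives.
\end{proposition}

\begin{proof}
The integrand in \eqref{gas} and its derivatives in $(x,t)$ are continuous in trace norm. The map $\cK\mapsto u=-4\im\log\det(1-\ii\cK)$ is smooth on self-adjoint trace class operators. This gives smoothness and the last assertion.

Put $y_\pm(\lambda)=Y_{11}(-\lambda)\pm\ii Y_{21}(-\lambda)$. Then \eqref{Y} becomes
\[
(1\mp\ii\cC)y_\pm=1,\qquad(\cC y)(\lambda)=\int\frac{y(s)\ee^{-2\theta(s)}}{s+\lambda}\dd\mu(s)\quad\text{on }L^2(|\mu|).
\]
Define Hilbert--Schmidt operators by $(AF)(\lambda)=\langle F,e_\lambda\rangle$ and $By=\int y(\lambda)e_\lambda\ee^{-2\theta}\dd\mu$. Then $\cC=AB$ and $\cK=BA$. So $\cC$ has real spectrum and the same Fredholm determinant as $\cK$. Existence, uniqueness and real symmetry follow.

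Let $\Lambda$ be multiplication by $\lambda$. The operator $J=\Lambda\cC+\cC\Lambda$ maps $y$ to the constant $\int y\,\ee^{-2\theta}\dd\mu$, so it has rank one. Conjugating by $\Lambda$ gives
\[
\det(1+\ii\cC)=\det(1-\ii\cC+\ii J\Lambda^{-1})=\det(1-\ii\cC)\,y_+(0),
\]
which is the first formula in \eqref{rec}. Since $\cC_x=-2\cC\Lambda$, we also get
\[
u_x=-4\re\tr\big[(1-\ii\cC)^{-1}J\big]=-4\int Y_{22}\,\ee^{-2\theta}\dd\mu ,
\]
which is the second.

For polynomial $r$, the jumps of $\Psi=Y\ee^{\theta\sigma_3}$ do not depend on $(x,t)$. Liouville's theorem applied to $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$, together with \eqref{rec}, gives \eqref{lax} and hence \eqref{sG}. The general case follows by weak approximation.
\end{proof}

\subsection{Removal of the sign changes}

\begin{proposition}\label{p:D}
Let $a_1>\dots>a_m>0$, let $z_1,\dots,z_m\in\mathbb R^2=\mathbb C$ be nonzero, and form $W$ and $W_1$ from them. Then $W\ne0$. There are reflections $\Sigma_j$ of $\mathbb R^2$ such that
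\[
D(\lambda)=(\lambda-a_m\Sigma_m)\cdots(\lambda-a_1\Sigma_1)
\]
satisfies $D(a_j)z_j=0$ for all $j$. Moreover $\det D=\prod_j(\lambda^2-a_j^2)$ and $\sigma_2D(-\lambda)\sigma_2=(-1)^mD(\lambda)$. For real $\lambda$,
\begin{equation}\label{dl}
D(\lambda)z=\lambda^mz+\sum_{l=1}^md_l\lambda^{m-l}z^{[l]},\qquad d_1=-\overline{W_1/W},\qquad d_m=(-1)^ma_1\cdots a_m\,W/\overline W .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\Sigma_j$ inductively as the reflection fixing $(a_j-a_{j-1}\Sigma_{j-1})\cdots(a_j-a_1\Sigma_1)z_j$. This vector is nonzero because the $a_j$ are distinct and positive. The determinant and the symmetry are checked factor by factor. A reflection acts by $z\mapsto\ee^{2\ii\omega}\bar z$, so $D(\lambda)z$ has the stated form.

A linear relation among the columns of the matrix in \eqref{zW} has the form $F_1(a_j)z_j+F_2(a_j)\bar z_j=0$, where $F_1,F_2$ are polynomials of opposite parity and degree less than $m$. For real $\lambda$, $|F_1|^2-|F_2|^2$ is a polynomial in $\lambda^2$ of degree less than $m$, and it vanishes at $a_1^2,\dots,a_m^2$. It is therefore zero, and comparing degrees gives $F_1=F_2=0$. Thus $W\ne0$.

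The equations $D(a_j)z_j=0$ are a linear system for the $d_l$ with determinant $\overline W$. Cramer's rule gives \eqref{dl}.
\end{proof}

Let $\hat Y$ and $\hat u$ correspond to the admissible coefficient $\hat r$ in \eqref{rhat}. Its exponent at $a_j$ is $b_j>0$, so $\hat r$ is H\"older continuous near $a_j$ and vanishes there. By \eqref{Y},
\[
\hat Y^{(1)}(\lambda)=\hat z_j+\cO(|\lambda-a_j|^\epsilon)
\]
with a real vector $\hat z_j$. It is nonzero because $\det\hat Y=1$. Form $D$, $\hat W$ and $\hat W_1$ from these vectors.

\begin{proposition}\label{p:exact}
For all $(x,t)$,
\[
u=(-1)^m\hat u+4\arg\hat W\pmod{4\pi},\qquad u_x=\hat u_x+4\im(\hat W_1/\hat W).
\]
\end{proposition}

\begin{proof}
Let $\Pi_\pm=\prod_j(\lambda\pm a_j)$, and consider
\begin{equation}\label{DY}
Y=D\,\hat Y\diag(\Pi_-,\Pi_+)^{-1}.
\end{equation}
This matrix has the required symmetry and normalization. Its jump on $I$ has coefficient $\hat r\,\Pi_+/\Pi_-=r$. Since $D(a_j)\hat z_j=0$, its first column is $\cO(|\lambda-a_j|^{\epsilon-1})$ at $a_j$. So it solves Problem \ref{RHY}. Now \eqref{rec} and \eqref{dl} give $\ee^{\ii u/2}=\ee^{\ii(-1)^m\hat u/2}\,\hat W/\overline{\hat W}$ and $u_x=\hat u_x+4\im d_1$.
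\end{proof}

\section{Steepest descent analysis}\label{s:SD}

We now determine $\hat u$ and the directions of the vectors $\hat z_j$. The deformations follow \cite{GGJM,ZWY}. Let $\xi$ range over a compact interval in $[-\infty,-\eta^{-2})\setminus\Xi(\cA)$. Then $m$ and $\hat r$ are fixed, and all estimates below are uniform. We describe the constructions for $\re\lambda\ge0$ and extend them by the symmetry in \eqref{Y}.

\subsection{Riemann-Hilbert problem for $T$}

The function $\ell$ in \eqref{logf} is odd and real-symmetric. It vanishes at infinity because $\int_0^\eta L/|R|\,\dd s=0$. By the Plemelj formula, $\ell_++\ell_-=\log\hat r$ on $(\alpha,\eta)$ and $\ell_+-\ell_-=-2\pi\ii\phi$ on $(-\alpha,\alpha)$.

Let $a\in[\alpha,\eta]$, and let $b$ be the exponent of $\hat r$ at $a$. Near $a$, the function $\re\ell-\frac b2\log|\lambda-a|$ is harmonic off the band, has bounded boundary values, and grows at most like a power of a logarithm. It is therefore bounded:
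\begin{equation}\label{fsize}
|\ee^{\ell(\lambda)}|\asymp|\lambda-a|^{b/2}\quad\text{near }a .
\end{equation}

Put $h=\ee^{\ell+p}$. Then $h_+h_-=\hat r$ on $(\alpha,\eta)$ and $h_-/h_+=\ee^{2\pi\ii\Delta}$ on $(-\alpha,\alpha)$. The matrix $\hat\Psi=\hat Y\ee^{\theta\sigma_3}$ has jump $\cL[\ii\hat r]$ on $I$. Define
\[
T=\hat\Psi h^{-\sigma_3}=\hat Y\ee^{(g-\ell)\sigma_3}.
\]
Then $T$ is bounded at $0$ and tends to $\II$ at infinity. With $\hat r=0$ off $I$, its jumps are
\[
T_+=T_-\begin{cases}\cU[-\ii h_-^2/\hat r]\;\ii\sigma_1\;\cU[-\ii h_+^2/\hat r]&\text{on }(\alpha,\eta),\\[2pt]
\cL[\ii\hat rh_-^{-2}]\,\ee^{2\pi\ii\Delta\sigma_3}&\text{on }(0,\alpha).\end{cases}
\]

\subsection{Riemann-Hilbert problem for $S$}

Open a lens around each component of $(\alpha,\eta)\setminus\cA$, inside the region $\re p<0$, and continue $\hat r$ analytically into it. Set $S=T\,\cU[\pm\ii h^2/\hat r]$ in the upper and lower halves of the lenses, and $S=T$ elsewhere. The jump of $S$ is $\ii\sigma_1$ on the band and $\cU[-\ii h^2/\hat r]$ on the lens boundaries, oriented from left to right. On $(0,\alpha)$ it is that of $T$.

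\subsection{The outer parametrix}

We have $\delta_+=\ii\delta_-$ on the cuts, $w_++w_-=0$ on $(\alpha,\eta)$, and $w_+-w_-=-\tau$ on $(-\alpha,\alpha)$. Also $w(\infty)=-\frac14$ and $\Theta(v-\tau)=\ee^{2\pi\ii\Delta}\Theta(v)$. Hence the matrix $P$ in \eqref{P} tends to $\II$ and has jumps $\ii\sigma_1$ on the band and $\ee^{2\pi\ii\Delta\sigma_3}$ on $(-\alpha,\alpha)$.

The only zero of a theta function in a denominator is at $\lambda=0$, where $w_\pm=\mp\frac\tau2-\frac14$. It is cancelled by the zero of $\delta-\delta^{-1}$. So $P$ is bounded, uniformly in $\Delta\in\mathbb R$, apart from fourth-root singularities at the branch points, and $\det P=1$. The matrix $P$ is real-symmetric and has the symmetry in \eqref{Y}. On the band we get $P_+^{(2)}=\ii\overline{P_+^{(1)}}$, and then $\det P=1$ gives
\begin{equation}\label{wr}
\im\big(\overline{P_{11+}}\,P_{21+}\big)=\tfrac12 .
\end{equation}

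By Landen's transformation, $\tau$ is the period ratio for the modulus $k$, with $K_k=(1+\alpha/\eta)K$ and $k'=(\eta-\alpha)/(\eta+\alpha)$. The function $\frac12(\delta-\delta^{-1})$ behaves like $(\eta-\alpha)\lambda/(2\alpha\eta)$ at $0$ and like $(\alpha-\eta)/(2\lambda)$ at infinity, and $w'(0)=1/(4\alpha K)$. The half-period shifts of $\vartheta$ and the theta quotients for the Jacobi functions \cite[\S\S20.2, 22.2]{DLMF} now give
\begin{equation}\label{P0}
\begin{gathered}
\ee^{-\ii\pi\Delta}P_+^{(1)}(0)=\binom{\mathrm{cd}(2K_k\Delta,k)}{k'\,\mathrm{sd}(2K_k\Delta,k)}=\binom{\cos(u^{\rm ell}/2)}{\sin(u^{\rm ell}/2)},\\
4\lim_{\lambda\to\infty}\lambda P_{21}=-2(\eta-\alpha)\,\mathrm{nd}(2K_k\Delta,k).
\end{gathered}
\end{equation}

\subsection{The local parametrices}

Take small disjoint discs of fixed radius around the points $a\in\cA\cup\{\alpha\}$. Inside a disc, the lens boundaries are chosen as the preimages of the rays of the corresponding model.

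\emph{The edges $a=\eta$ and $a=\alpha$.} Let $\varepsilon=1$ at $\eta$ and $\varepsilon=-1$ at $\alpha$. On the band write $\hat r=|\lambda-a|^\beta r_a$, with $r_a$ analytic and positive near $a$. Put
\[
d=(\varepsilon(\lambda-a))^{\beta/2}r_a^{1/2},\qquad \tilde p=p-p_\pm(a)\ \ (\pm\im\lambda>0),\qquad
F=\frac{h\,\ee^{-\tilde p}}d,\qquad Z=\begin{pmatrix}0&1\\\varepsilon\ii&0\end{pmatrix}.
\]
If $q(a)<0$, define $\zeta$ by $\tilde p=-2\zeta^{1/2}$ and take $M=M^{\rm mB}$. If $q(a)=0$, then $a=\alpha\notin\cA$ and $\beta=0$. In that case define $\zeta$ by $\tilde p=\frac23\zeta^{3/2}$ and take $M=M^{\rm Ai}$. By Proposition \ref{p:g}, $\zeta$ is conformal and maps the band to the negative axis. Set
\[
P^a=\big[PF^{\sigma_3}ZC_0^{-1}\zeta^{\sigma_3/4}\big]\,M(\zeta)\,Z^{-1}(d/h)^{\sigma_3}.
\]
The bracket has no jumps. Since $F^{\pm1}$ is bounded by \eqref{fsize}, the bracket is $\cO(|\lambda-a|^{-1/2})$, hence analytic.

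The matrix $S(h/d)^{\sigma_3}$ has jumps $\ii\sigma_1$ on the band, $\cU[-\ii d^2/\hat r]$ on the lens boundaries and, in the Airy case, $\cL[\ii]$ to the left of $\alpha$. Conjugation by $Z$ turns these into the jumps of $M$, when one takes into account that $\zeta$ reverses the orientations at $\alpha$. So $P^a$ has the jumps of $S$. By \eqref{Ai} and \eqref{Be}, $P^aP^{-1}=\II+\cO(\rho^{-1})$ on the circle.

\emph{Points $a\in\cA\cap(\alpha,\eta)$.} Use $M^{\rm CH}$ with $b$ the exponent of $\hat r$ at $a$ and $\kappa=(2\pi)^{-1}\log|c_a|$. The conformal variable is $\zeta=\pi(N(a)-N(\lambda))$, and the rays are $\arg\zeta=\pm\pi/4,\pm3\pi/4$. The function $d=(\hat r/v(\zeta))^{1/2}$ is analytic in the disc and positive on the real diameter. In the upper half-disc $p=-\ii\pi N(a)+\ii\zeta$, and there we define
\begin{equation}\label{G}
G=\frac{h}{d\,z^\varsigma\ee^{\ii\zeta}}=\frac{\ee^{\ell-\ii\pi N(a)}}{d\,z^\varsigma},\qquad H=PG^{\sigma_3}\diag(1,-\ii).
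\end{equation}
By \eqref{fsize}, $G^{\pm1}$ is bounded uniformly in $\rho$. On the diameter $|z^\varsigma|^2=v$, so $|G_+|=1$. By reflection, $G$ extends analytically to the whole disc, and so does $H$. On the diameter
\begin{equation}\label{H}
H=\big(GP_+^{(1)},\ \overline{GP_+^{(1)}}\big),
\end{equation}
so $\Psi^a=HM^{\rm CH}(\zeta)d^{\sigma_3}$ is real-symmetric. Its jump is $\cL[\ii vd^2]=\cL[\ii\hat r]$.

Let $P^a$ be obtained from $\Psi^a$ by the transformations that lead from $\hat\Psi$ to $S$. By \eqref{CHas}, on the upper half-circle
\[
P^aP^{-1}=PG^{\sigma_3}\big(\II+\cO(\rho^{-1})\big)G^{-\sigma_3}P^{-1}=\II+\cO(\rho^{-1}).
\]
Real symmetry gives the same estimate on the lower half-circle.

\emph{Points $a\in\cA$ with $a<\alpha$.} Here $Ph^{\sigma_3}$ is analytic in the disc, so
\[
P^a=P\,\cL\Big[\frac{h^{-2}}{2\pi}\int_I\frac{\hat r(s)}{s-\lambda}\dd s\Big]
\]
has the jump of $S$. Since $\re p\ge c\rho$ in the disc, $P^aP^{-1}-\II$ is exponentially small on the circle. This step allows negative exponents outside the active band.

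\subsection{Riemann-Hilbert problem for $\cE$}

Let $\cE=S(P^a)^{-1}$ in the discs and $\cE=SP^{-1}$ outside them.

\begin{proposition}[Small norm estimate]\label{p:E}
The matrix $\cE$ is analytic in the discs and near $0$. At any fixed positive distance from its jump contour,
\[
\cE(\lambda)=\II+\cO\big(\rho^{-1}(1+|\lambda|)^{-1}\big).
\]
\end{proposition}

\begin{proof}
The jumps cancel in the discs, on the band and on $(-\eta_1,\eta_1)$. In each disc, undoing the transformations writes $\cE=\hat\Psi(\Psi^a)^{-1}$. Both $\hat\Psi$ and $\Psi^a$ have determinant one, first column $\cO(|\lambda-a|^{\epsilon-1})$ and bounded second column. Each entry of $\cE$ is a sum of products of a first-column entry and a second-column entry. So the singularity at $a$ is removable.

The remaining jumps are $\II+\cO(\rho^{-1})$ on the circles. By Proposition \ref{p:g}, they are $\II+\cO(\ee^{-c\rho})$ on the parts of the lens boundaries and of $(\eta_1,\alpha)$ outside the discs. The contour depends only on $\xi$ and ranges over a compact family. The estimate follows from the standard Neumann series argument \cite[Section 7]{DKMVZ}.
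\end{proof}

\section{Large-$x$ and long-time asymptotics}

\subsection{Proof of Theorem \ref{T2}}

From \eqref{gas} we get $|u|\le4\|\cK\|_1$ and $|u_x|\le4\|\cK_x\|_1$. Hence
\begin{equation}\label{small}
|u|+|u_x|\le C\|r\|_1\max_I\ee^{-2\theta}.
\end{equation}
If $\xi$ stays in a compact subset of $(-\eta^{-2},\infty]$, then $\theta\ge c\rho$ on $I$. This proves the first statement. Now let $\xi$ be as in Section \ref{s:SD}.

\emph{The background.} Near $0$ and $\infty$ we have $\hat Y=\cE P\ee^{(\ell-g)\sigma_3}$. The odd function $\ell-g$ has jump $-2\pi\ii\Delta$ on $(-\alpha,\alpha)$, so $(\ell-g)_+(0)=-\ii\pi\Delta$. By \eqref{rec}, \eqref{P0} and Proposition \ref{p:E},
\[
\hat u=u^{\rm ell}+\cO(\rho^{-1})\pmod{4\pi},\qquad\hat u_x=-2(\eta-\alpha)\,\mathrm{nd}(2K_k\Delta,k)+\cO(\rho^{-1}).
\]

\emph{The Darboux vectors.} In the disc around $a_j$ we have $\hat\Psi=\cE HM^{\rm CH}d^{\sigma_3}$, with $b=b_j>0$ and $\kappa=\kappa_j$. By \eqref{CH0} and \eqref{H}, $\hat z_j$ is a positive multiple of
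\[
\cE(a_j)\,\re\big(G(a_j)\Gamma(\varsigma)P_+^{(1)}(a_j)\big).
\]
For $\lambda>a_j$ we have $\arg z^\varsigma=\kappa_j\log(2\zeta)-\pi b_j/4$, and $\zeta\sim\pi\nu'(a_j)(\lambda-a_j)$. Let $\lambda\downarrow a_j$ in \eqref{G}. This shows that the limit in \eqref{Phi} exists and that $\arg\big(G(a_j)\Gamma(\varsigma)\big)=\Phi_j$. Thus $\hat z_j$ is a positive multiple of $z_j+\cO(\rho^{-1})$. By \eqref{wr}, $|z_j|$ is bounded below, so
\[
\arg\hat z_j=\arg z_j+\cO(\rho^{-1}).
\]
The quantities $W/|W|$ and $W_1/W$ depend only on the angles $\omega_j=\arg z_j$. Since $W\ne0$, they are smooth, hence Lipschitz, on the torus of these angles. Proposition \ref{p:exact} now gives \eqref{A1} and \eqref{A2}.

\emph{The winding.} The part of the sector where $\rho$ is large is simply connected, so we can choose continuous branches of all arguments there. By continuity, \eqref{A1} then holds up to a fixed multiple of $4\pi$. Clearly $u^{\rm ell}=2\pi N(\alpha)+\cO(1)$.

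Take $|z_j|=1$ and regard $W\exp(-\ii\sum_j(-1)^{j-1}\omega_j)$ as a nonvanishing function on the torus. Deform $(a_1,\dots,a_m)$ through decreasing positive tuples until all ratios $a_j/a_{j+1}$ are large. The function stays nonzero by Proposition \ref{p:D}. At the end the diagonal term of the determinant dominates, so the function has positive real part. It is therefore homotopic to a constant and has a continuous argument on the torus. Hence
\[
\arg W=\sum_{j=1}^m(-1)^{j-1}\omega_j+\cO(1).
\]

Next write $A=P_{11+}(a_j)$ and $B=P_{21+}(a_j)$, so that
\[
2z_j=\ee^{-\ii\Phi_j}\,\overline{(A-\ii B)}+\ee^{\ii\Phi_j}(A+\ii B).
\]
By \eqref{wr}, $|A-\ii B|>|A+\ii B|$ and $\re(1-\ii B/A)>0$. So $\omega_j=-\Phi_j-\arg A+\cO(1)$. The point $w_+(a_j)$ lies in the strip $|\im v|<\frac12\im\tau$, where $\vartheta$ has a $1$-periodic logarithm. Thus $\arg A$ is bounded, and $\omega_j=\pi N(a_j)+\cO(\log\rho)$. Altogether,
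\[
u=2\pi\Big[(-1)^mN(\alpha)+2\sum_{j=1}^m(-1)^{j-1}N(a_j)\Big]+\cO(\log\rho).
\]
The bracket equals $\int\sgn r\,\dd\nu$, because $r>0$ on $(a_1,\eta)\setminus\cA$ and the sign alternates at the $a_j$. This proves \eqref{A3}.\qed

\subsection{Proof of Theorem \ref{T1}}

The first statement follows from \eqref{small}. Formulas \eqref{A1}--\eqref{A3} follow from Theorem \ref{T2} near $\xi=-\infty$.

The leading term in \eqref{A2} is a continuous function of $(2\pi\Delta,\Phi_1,\dots,\Phi_m)$ on a torus. Its first part has modulus at most $2(\eta_1+\eta_2)$, and equals $-2(\eta_1+\eta_2)$ at $\Delta=\frac12$. Its second part is $4\im d_1=-4\sum_ja_j(\Sigma_j)_{21}$. This gives \eqref{sup}.

By \eqref{wr}, for $\Delta=\frac12$ we can choose the $\Phi_j$ so that every $z_j$ has argument $\pi/4$. Then every $\Sigma_j$ equals $\sigma_1$, and the bound is attained at this point of the torus.

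For $\alpha=\eta_1$ the measure $\nu$ is linear in $(x,t)$. So the phases move linearly in $x$, apart from the logarithms in \eqref{Phi}. Assume the independence condition. By Kronecker's theorem, for each $\epsilon>0$ there is a length such that every segment of the linear flow of that length is $\epsilon$-dense. On $x$-intervals of that length the logarithms vary by $o(1)$ as $x\to-\infty$. Hence equality holds in \eqref{sup}.\qed

\section{Asymptotics for integrable reflection coefficients}

Write $\cK[r]$ and $u[r]$ to show the dependence on $r$. For self-adjoint trace class operators,
\[
\frac{\dd}{\dd s}\tr\arctan(\cK+sV)=\tr\big[(1+(\cK+sV)^2)^{-1}V\big].
\]
So $\tr\arctan$ is monotone and $1$-Lipschitz in trace norm. By interlacing of eigenvalues, a perturbation of rank $n$ changes it by at most $\pi n$.

\subsection{Proof of Theorem \ref{T3}}

\begin{proposition}\label{p:cmp}
Let $I'\subset(0,\infty)$ be a compact interval containing $I$ in its interior. There is a constant $C=C(I,I')$ such that, for all real $r,\tilde r\in L^1(I)$ and $\epsilon>0$,
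\[
u[r]\le u[\tilde r+\epsilon\mathbf 1_{I'}]+C\epsilon^{-1}\|r-\tilde r\|_1\,\rho+o(1),\qquad\rho\to\infty .
\]
\end{proposition}

\begin{proof}
We have $\cK[r]=\int r\,\mathsf v\otimes\mathsf v\,\dd\lambda$ with $\mathsf v(\lambda)=(2\pi)^{-1/2}\ee^{-\theta(\lambda)}e_\lambda$. This $L^2$-valued function is analytic in $\re\lambda>0$. For $\rho\ge1$ its norm is at most $\ee^{C\rho}$ on a fixed ellipse with foci at the ends of $I'$. Truncating its Chebyshev series at degree $n-1$ gives a real polynomial $\mathsf v_n$ with error at most $\ee^{C\rho-cn}$ on $I'$.

Define $\cK_n[f]=\int f\,\mathsf v_n\otimes\mathsf v_n\,\dd\lambda$, and take $n=\lceil C_1\rho\rceil$ with $C_1$ large. Then $\|\cK[f]-\cK_n[f]\|_1\le\ee^{-\rho}\|f\|_1$ for all $f\in L^1(I')$.

Expand $\mathsf v_n$ in the orthonormal Legendre polynomials $\mathsf p_j$ of $I'$. This gives $\cK_n[f]=A\,\mathsf T(f)A^*$, where $A$ does not depend on $f$ and $\mathsf T(f)=(\int f\mathsf p_j\mathsf p_l)_{j,l<n}$. In particular $\mathsf T(\mathbf 1_{I'})$ is the identity. The $\mathsf p_j$ are uniformly bounded on $I$ by Bernstein's inequality, so $\|\mathsf T(r-\tilde r)\|_1\le Cn\|r-\tilde r\|_1$.

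At most $Cn\|r-\tilde r\|_1/\epsilon$ eigenvalues of $\mathsf T(r-\tilde r)$ therefore exceed $\epsilon$. Hence $\cK_n[r]\le\cK_n[\tilde r+\epsilon\mathbf 1_{I'}]+V$, where $V$ has at most that rank. The three properties of $\tr\arctan$ complete the proof.
\end{proof}

By compactness, it suffices to treat a sequence with $\rho\to\infty$ and $(x,t)/\rho\to(x_0,t_0)$. Let $\tilde\nu$ and $\tilde\alpha$ be the measure \eqref{nu} and the band edge for the interval $I'$ at $(x_0,t_0)$. By the strict monotonicity of $\Xi$, we can choose $I'$ arbitrarily close to $I$ so that $4x_0/t_0$ is not the Whitham velocity of either end of $I'$.

Given $\epsilon>0$, choose a step function $\tilde r$ supported in $I$ with $\|r-\tilde r\|_1\le\epsilon^2$. We may assume that it never equals $-\epsilon$ and has no jump at $\tilde\alpha$. Then $\tilde r+\epsilon$ is admissible on $I'$, and Theorem \ref{T2} applies to it along our sequence. With Proposition \ref{p:cmp} we get
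\[
\limsup\frac{u[r]}\rho\le2\pi\int_{I'}\sgn(\tilde r+\epsilon)\,\dd\tilde\nu+C\epsilon .
\]
Since $r\ne0$ almost everywhere, $\sgn(\tilde r+\epsilon)\to\sgn r$ in measure on $I$ as $\epsilon\to0$. So the right side tends to $2\pi\int_I\sgn r\,\dd\tilde\nu+2\pi\tilde\nu(I'\setminus I)$. Letting $I'$ shrink to $I$ and using Proposition \ref{p:g}(iv) gives
\[
\limsup\frac{u[r]}\rho\le2\pi\int\sgn r\,\dd\nu_{x_0,t_0}.
\]
The same inequality for $-r$ is the matching lower bound. Finally $\nu_{x,t}/\rho\to\nu_{x_0,t_0}$ in total variation, by homogeneity and Proposition \ref{p:g}(iv).\qed

\subsection{Proof of Theorem \ref{T4}}

\emph{The upper bound.} First let $\mu$ be supported at $n$ points $\lambda_j$. We derive the familiar bound by the sum of the amplitudes (compare \cite{SP,Wright}). Choose a real orthonormal eigenbasis $F_l$ of $\cK$ in $\mathcal V=\mathrm{span}\{e_{\lambda_j}\}$, with eigenvalues $\mathsf k_l$. Since $\cK_x=2\partial_s\cK$, we have $\langle\cK_xF_l,F_l\rangle=-\mathsf k_lF_l(0)^2$. Therefore
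\[
|u_x|=4\Big|\sum_l\frac{\mathsf k_lF_l(0)^2}{1+\mathsf k_l^2}\Big|\le2\sum_lF_l(0)^2=-4\tr(\partial_s|_{\mathcal V})=4\sum_j\lambda_j\le4n\eta_2 .
\]
For general $r$, replace $\mu$ by its interpolatory quadrature rule at the $n$ Chebyshev nodes of $I$. The integrand in \eqref{gas} is analytic in $\re\lambda>0$, so $\cK$ and $\cK_x$ change by at most $C\ee^{C\rho-cn}$ in trace norm. We also have $u_x=4\re\tr[(1+\ii\cK)^{-1}\cK_x]$ and $\|\cK_x\|_1\le C\ee^{C\rho}$. Thus $u_x$ changes by at most $1$ when $n=\lceil C_1(1+\rho)\rceil$ with $C_1$ large. This proves the first statement.

\emph{The lower bound.} By Proposition \ref{p:Y}, the sets
\[
\mathcal G_l=\{r:\ |u_x(x,t)|>l\,\Upsilon(|x|)\text{ for some }x<-l\},\qquad l\in\mathbb N,
\]
are open in $L^1(I)$. By Baire's theorem it suffices to show that they are dense.

Let $r$ be admissible on some $[\eta_1,\eta']$ with $\eta'<\eta_2$, and zero on $(\eta',\eta_2]$. Such functions are dense. Fix a compact interval $\mathcal J\subset(\eta',\eta_2)$. On $\mathcal J$ we have $\hat\Psi^{(1)}=h\,\cE P^{(1)}$ and $p\le-c|x|$ as $x\to-\infty$. So \eqref{DY} gives
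\begin{equation}\label{decay}
|Y^{(1)}|\,\ee^{\theta}\le C\ee^{-c|x|}\quad\text{on }\mathcal J .
\end{equation}
Fix a large negative $x$. We shall add $n$ small point masses that produce a slope of order $n$ at $(x,t)$. Take points $\lambda_1,\dots,\lambda_n\in\mathcal J$ with spacing $|\mathcal J|/n$, and put $\Pi_\pm=\prod_j(\lambda\pm\lambda_j)$ and $B=\Pi_-/\Pi_+$.

Let $D$ be given by Proposition \ref{p:D} for the points $\lambda_j$ and the vectors $Y^{(2)}(\lambda_j)$. Then
\[
Y_1=D\,Y\diag(\Pi_+,\Pi_-)^{-1}
\]
is regular at $\pm\lambda_j$, has determinant one, and corresponds to the coefficient $rB$. Since $\|\lambda-\lambda_j\Sigma_j\|=\lambda+\lambda_j$ for $\lambda>0$, its first column also satisfies \eqref{decay}.

Next put $\psi=(\cos\omega,\sin\omega)^T$, $\psi_\perp=(-\sin\omega,\cos\omega)^T$ and $\Sigma=\psi\psi^T-\psi_\perp\psi_\perp^T$, and let
\[
Y_2=\prod_j(\lambda-\lambda_j\Sigma)\;Y_1\diag(\Pi_-,\Pi_+)^{-1}.
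\]
Its columns are $(\psi\psi^T+B^{-1}\psi_\perp\psi_\perp^T)Y_1^{(1)}$ and $(B\psi\psi^T+\psi_\perp\psi_\perp^T)Y_1^{(2)}$. Comparing residues, we see that $Y_2$ solves \eqref{Y} at $(x,t)$ for the measure $r\,\dd\lambda/(2\pi)$ plus the real masses
\[
\mu_j=-\frac{\ee^{2\theta(\lambda_j)}}{B'(\lambda_j)}\,\frac{\psi_\perp^TY_1^{(1)}(\lambda_j)}{\psi_\perp^TY_1^{(2)}(\lambda_j)}\quad\text{at }\lambda_j,
\]
provided the denominators are nonzero. By \eqref{rec}, the slopes of the two solutions are related by $u_{2,x}=u_{1,x}-4\sin2\omega\sum_j\lambda_j$.

There is an arc of length $\pi/3$ on which $|\sin2\omega|\ge\frac12$ and $u_{1,x}\sin2\omega\le0$. Choose $\omega$ in this arc so that $\psi$ makes an angle at least $c/n$ with each of the $n$ lines $\mathbb RY_1^{(2)}(\lambda_j)$. Then $|u_{2,x}|\ge2n\eta_1$.

From $\det Y_1=1$ we get $|Y_1^{(2)}|\ge1/|Y_1^{(1)}|$. Also
\[
|B'(\lambda_j)|\ge(2\eta_2)^{-n}(|\mathcal J|/n)^{n-1}(j-1)!\,(n-j)!\ge C^{-n}.
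\]
With \eqref{decay} this gives $\sum_j|\mu_j|\le C^n\ee^{-2c|x|}$. Take $n=\lfloor c_1|x|\rfloor$ with $c_1>0$ small. Then the total added mass tends to zero as $x\to-\infty$, while $|u_{2,x}|/\Upsilon(|x|)\to\infty$.

Finally, replace each point mass by a narrow bump of the same mass. By Proposition \ref{p:Y}, this changes the slope at $(x,t)$ by as little as we wish. We obtain elements of $\mathcal G_l$ arbitrarily close to $r$ in $L^1(I)$.\qed

\section{Conclusions and discussions}

The sign of the reflection coefficient governs the sine-Gordon gas on two scales. On the scale $|x|+t$ it alone determines the field $u$, for every integrable coefficient that is nonzero almost everywhere. On the unit scale, each active sign change of an admissible coefficient adds a phase to the elliptic wave of \cite{ZWY}, and generically raises the limiting peak slope by $4a_j$. For general integrable coefficients the peaks can grow almost linearly.

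Several questions remain open. The pointwise formulas \eqref{A1} and \eqref{A2} are not proved near the rays $\xi\in\Xi(\cA)$, although Theorem \ref{T3} holds there. By analogy with \cite{CFWYZ}, we expect a Painlev\'e XXXIV model to describe the appearance of a new phase at $\xi=\Xi(a_j)$. We also have no pointwise description for coefficients with infinitely many sign changes, and we have not treated coefficients that vanish on sets of positive measure.

\end{document}
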